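\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\ind}{\mathbf{1}}

\swapnumbers
\newtheorem{Thm}{Theorem}[section]

\begin{document}

\title{A short proof of the sharpness of the phase transition in continuum percolation on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Ziesche's sharpness theorem for the Poisson Boolean model on $\R^d$ with uniformly bounded random compact grains. It covers the exponential tails of subcritical clusters, the local characterisation of the critical intensity, the divergence of the mean cluster size at criticality and the mean-field lower bounds with their original constants. The main step is an inequality of Vanneuville's type between the generating functions of the cluster size at two intensities. We obtain it by induction on the number of generations from two applications of the Harris--FKG inequality. No differential inequality, coupling or discretisation is needed.
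\end{abstract}

\section{Introduction}\label{sec:introduction}
Let $B_r(x)$ be the closed Euclidean ball in $\R^d$ with centre $x$ and radius $r$, and let $B_r:=B_r(0)$. Fix $R>0$ and a probability measure $\Q$ on the space $\mathcal K$ of compact sets $K$ with $0\in K\subset B_R$, which carries the Fell topology. Put $\X:=\R^d\times\mathcal K$ and $\mu:=\lambda^d\otimes\Q$, with $\lambda^d$ the Lebesgue measure. For $t\geq0$ let $\xi_t$ be a Poisson process on $\X$ with intensity measure $t\mu$.

We call $(x,K)\in\X$ a \emph{grain}, and geometric statements about it refer to the set $x+K$. A \emph{configuration} is a set $\eta$ of grains of which only finitely many meet any bounded set. It determines the occupied region
\begin{align*}
  Z(\eta):=\bigcup_{(x,K)\in\eta}(x+K)
\end{align*}
and the graph $G(\eta)$ on $\eta$ in which two grains are adjacent if they meet. For a compact, possibly empty, set $D\subset\R^d$ let $C(D,\eta)$ consist of the grains that can be reached by a path in $G(\eta)$ whose first grain meets $D$.

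The cluster of a typical grain is described by the \emph{zero cluster} $C_0(t):=C(Z_0,\xi_t)$, where $Z_0$ has distribution $\Q$ and is independent of $\xi_t$. As in \cite{Zie18}, the added grain $(0,Z_0)$ is not counted. We write $|C_0|$ for the number of grains in $C_0$ and $\rho(C_0):=\sup\{\|x\|_2 \mid x\in Z(C_0)\}$ for its radius, with $\rho(\emptyset):=0$.

Ziesche \cite{Zie18} proved that this model has a sharp phase transition, and our purpose is to give a simpler proof of that theorem. Section \ref{sec:preliminaries} lists the standard facts about Poisson processes that we use. Section \ref{sec:sharp} contains the statement, a comparison with earlier arguments and the proof.

\section{Preliminaries}\label{sec:preliminaries}
Apart from the independence of the restrictions of $\xi_t$ to disjoint deterministic sets, we use three facts from \cite{LP17}. In all of them $g$ and $h$ are nonnegative and measurable. The first is the Harris--FKG inequality \cite[Theorem 20.4]{LP17}: if $g$ and $h$ are both increasing or both decreasing with respect to inclusion, then
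\begin{align}\label{eq:harris}
  \E g(\xi_t)\ \E h(\xi_t)\leq\E[g(\xi_t)h(\xi_t)].
\end{align}
(Unbounded functions are covered by truncation.) The second is the Mecke equation \cite[Theorem 4.1]{LP17},
\begin{align}\label{eq:mecke}
  \E\sum_{y\in\xi_t}g(y,\xi_t\setminus\{y\})=t\int_\X\E g(y,\xi_t)\ \mu(dy).
\end{align}
The third is the description of a finite Poisson process as a Poisson number of independent points \cite[Chapter 3]{LP17}: if $\mu(F)<\infty$, then
\begin{align}\label{eq:series}
  \E g(\xi_t\cap F)=e^{-t\mu(F)}\sum_{k=0}^\infty\frac{t^k}{k!}\int_{F^k}g(\{y_1,\dots,y_k\})\ \mu(dy_1)\cdots\mu(dy_k).
\end{align}
This expression is continuous in $t$ if $g(\gamma)\leq|\gamma|$ for all $\gamma$. It also shows that for $s,t>0$
\begin{align}\label{eq:density}
  \E g(\xi_t\cap F)=\E(Lg)(\xi_s\cap F),\qquad L(\gamma):=e^{(s-t)\mu(F)}(t/s)^{|\gamma|}.
\end{align}

The critical intensity, which may be infinite, is
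\begin{align*}
  t_c:=\sup\{t\geq0\mid\P[|C_0(t)|=\infty]=0\}.
\end{align*}
It is convenient to replace $Z_0$ by the ball $B_R$, so we put
\begin{align*}
  C_R(t):=C(B_R,\xi_t),\qquad\theta(t):=\P[|C_R(t)|=\infty],\qquad b:=\lambda^d(B_{2R}).
\end{align*}
The cluster $C_R(t)$ contains $C_0(t)$. It is covered by the components in $G(\xi_t)$ of the finitely many grains $(x,K)\in\xi_t$ with $x\in B_{2R}$. Hence $\P[C_R(t)=\emptyset]\geq e^{-tb}$. Summing over these grains and using \eqref{eq:mecke} and stationarity, we also get
\begin{align}
  \P[|C_0(t)|=\infty]\leq\theta(t)&\leq tb\ \P[|C_0(t)|=\infty],\label{eq:palm1}\\
  \E|C_R(t)|&\leq tb\,(1+\E|C_0(t)|).\label{eq:palm2}
\end{align}
In particular $t_c=\sup\{t\geq0\mid\theta(t)=0\}$.

\section{A sharp phase transition}\label{sec:sharp}
For a Borel set $D\subset\R^d$ let $[D]$ be the set of grains that meet $D$, let $D^\circ$ be the set of grains contained in $D$, and let $\partial D:=[D]\setminus D^\circ$. These sets are measurable for the completion of $\mu$, and they have finite measure if $D$ is bounded. For compact $D$ and $D'$ we write ``$D\leftrightarrow D'$ in $\eta$'' if $D'$ meets $D\cup Z(C(D,\eta))$, and ``$D\leftrightarrow\infty$ in $\eta$'' if $C(D,\eta)$ is infinite.

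Ziesche's version of the functional of Duminil-Copin and Tassion \cite{DCT16} is defined, for bounded Borel sets $S\supset B_R$, by
\begin{align*}
  \varphi_t(S):=\E\sum_{(x,K)\in\xi_t\cap\partial S}\ind\{B_R\leftrightarrow x+K\text{ in }\xi_t\cap S^\circ\}.
\end{align*}
It gives a second critical intensity
\begin{align*}
  \tilde t_c:=\sup\{t\geq0\mid\varphi_t(S)<1\text{ for some bounded Borel set }S\supset B_R\}.
\end{align*}
We have made explicit two conventions that are used tacitly in \cite{Zie18}: the set $S$ is bounded, and sets that meet count as connected. Without them $S=\R^d$, respectively $S=B_R$, would give $\varphi_t(S)=0$ for all $t$ when the grains are balls of radius $R$.

\begin{Thm}[{Ziesche \cite[Theorem 3.1]{Zie18}}]\label{thm:main}
The intensities $t_c$ and $\tilde t_c$ coincide, and the following statements hold.
\begin{enumerate}
  \item If $t<t_c$, there exist $c_1,c_2>0$, depending on $t$, such that for all $r\geq0$
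  \begin{align*}
    \P[\rho(C_0(t))\geq r]\leq e^{-c_1r},\qquad\P[|C_0(t)|\geq r]\leq e^{-c_2r}.
  \end{align*}
  \item If $t=t_c<\infty$, then $\E|C_0(t)|=\infty$.
  \item If $t>t_c$, then
  \begin{align*}
    \P[B_R\leftrightarrow\infty\text{ in }\xi_t]\geq\frac{t-t_c}{t},\qquad
    \P[|C_0(t)|=\infty]\geq\frac{t-t_c}{t^2\lambda^d(B_{2R})}.
  \end{align*}
\end{enumerate}
\end{Thm}

The proof in \cite{Zie18} follows \cite{DCT16}. Below $\tilde t_c$ it dominates the cluster by a branching process of translates of $S$, whose total progeny is controlled by a large deviation estimate. Above $\tilde t_c$ it derives a differential inequality from the Margulis--Russo formula by conditioning on the cluster of the complement of a large ball. K\"upper and Penrose \cite{KP24} adapted the method of \cite{DCT16} to the random connection model. Proofs of sharpness that cover more general models than ours use a Poisson OSSS inequality \cite{LPY23} or the approach of Aizenman and Barsky \cite{AB87}, see \cite{CL25}.

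The closest predecessor of our argument is Vanneuville's proof for Bernoulli percolation \cite{Van25}. By estimating pivotal probabilities along an exploration of the edges, he shows that the model conditioned on the cluster avoiding a ghost field dominates the model with a smaller parameter. The lattice analogue of our inequality \eqref{eq:duality} follows from this domination. The choice of the smaller parameter, the use of the Harris--FKG inequality to bound the effect of one additional edge, and the deduction of exponential decay and the mean-field bound are all taken from his paper. Higgs \cite{Hig25} carried the method over to the random connection model, by viewing it as site percolation on a much denser random graph and proving that this graph is asymptotically transitive.

The new step here is \eqref{eq:step}, where the Harris--FKG inequality is applied to two functions whose product is the likelihood ratio $L$. This line replaces the exploration and domination lemmas of \cite{Van25}, and it applies directly to the Poisson process, so no approximation as in \cite{Hig25} is required. We only ever condition on the grains in a deterministic set. The same recursion gives $\theta(t)\leq\varphi_t(S)\theta(t)$, an inequality of a kind that goes back to Hammersley \cite{Ham57}. Splitting a cluster into generations is classical, see \cite{Hal85,Pen96}. The comparison \eqref{eq:palm1} and the use of the continuity of $\varphi_t(S)$ for item 2 are as in \cite{Zie18}.

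\bigskip
\noindent\emph{Proof of Theorem \ref{thm:main}:}
Let $t>0$ and $z\in(0,1]$. We set $z^\infty:=0$, also for $z=1$, and define
\begin{align*}
  p:=z\,\E z^{|C_R(t)|}\in(0,1].
\end{align*}
Thus $p=1-\theta(t)$ for $z=1$, and $p\to1-\theta(t)$ as $z\uparrow1$. The theorem will follow from the two inequalities
\begin{align}
  \E z^{-|C_R(s)|}\ \E z^{|C_R(t)|}&\leq1&&\text{for } z<1,\ 0<s\leq pt,\label{eq:duality}\\
  \theta(t)&\leq\varphi_t(S)\,\theta(t)&&\text{for bounded Borel }S\supset B_R.\label{eq:criterion}
\end{align}
For orientation, a Poisson Galton--Watson tree weighted by a factor $z$ per vertex is again such a tree, with its mean offspring number multiplied by $p$. For trees, \eqref{eq:duality} is therefore an identity at $s=pt$. We imitate the first-generation argument behind this fact, with \eqref{eq:harris} in place of the independence of the subtrees.

\medskip
\noindent\emph{Removing the first generation.}
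Let $C^{(n)}(D,\eta)$ be the part of $C(D,\eta)$ that is reached by paths of at most $n$ grains, so that $C^{(0)}=\emptyset$ and $C^{(\infty)}=C$. Cutting a path after its last grain in $[D]$ gives, for $0\leq n\leq\infty$, the disjoint union
\begin{align}\label{eq:peel}
  C^{(n+1)}(D,\eta)=\gamma\ \cup\ C^{(n)}(Z(\gamma),\eta\setminus[D]),\qquad\gamma:=\eta\cap[D].
\end{align}
For compact $D\subset\R^d$ and measurable $A\subset\X$ put
\begin{align*}
  u(D,A):=\E z^{|C(D,\xi_t\cap A)|}.
\end{align*}
Given such a pair $(D,A)$, we write, for $s>0$ and finite configurations $\gamma$,
\begin{align*}
  \gamma_s:=\xi_s\cap A\cap[D],\qquad A':=A\setminus[D],\qquad f(\gamma):=z^{|\gamma|}\,u(Z(\gamma),A').
\end{align*}
Since $\gamma_t$ and $\xi_t\cap A'$ are independent, \eqref{eq:peel} yields
\begin{align}\label{eq:recursion}
  u(D,A)=\E f(\gamma_t).
\end{align}
Moreover $f(\emptyset)=1$, and for every grain $y=(x,K)\notin\gamma$
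\begin{align}\label{eq:onegrain}
  p\,f(\gamma)\leq f(\gamma\cup\{y\})\leq f(\gamma).
\end{align}
Indeed, adding $y$ to $\gamma$ can only enlarge $C(Z(\gamma),\xi_t\cap A')$, which is the upper bound. All new grains of this cluster belong to $C(B_R(x),\xi_t)$, so \eqref{eq:harris} and stationarity give
\begin{align*}
  f(\gamma\cup\{y\})\geq z^{|\gamma|+1}\,\E\big[z^{|C(Z(\gamma),\xi_t\cap A')|}\,z^{|C(B_R(x),\xi_t)|}\big]\geq p\,f(\gamma).
\end{align*}

\medskip
\noindent\emph{Proof of \eqref{eq:duality}.}
Take $L$ from \eqref{eq:density} with $F=A\cap[D]$. By \eqref{eq:onegrain} and $pt/s\geq1$, the function $f$ is positive and both $1/f$ and $Lf$ are increasing. Hence \eqref{eq:recursion}, \eqref{eq:density} and \eqref{eq:harris} give
\begin{align}\label{eq:step}
  \E\Big[\frac1{f(\gamma_s)}\Big]\,u(D,A)=\E\Big[\frac1{f(\gamma_s)}\Big]\,\E(Lf)(\gamma_s)\leq\E L(\gamma_s)=1.
\end{align}
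We now show by induction on $n$ that
\begin{align*}
  \E z^{-|C^{(n)}(D,\xi_s\cap A)|}\leq\frac1{u(D,A)}\qquad\text{for all }(D,A).
\end{align*}
For $n=0$ this says that $u\leq1$. For the step we condition on $\gamma_s$, which is independent of $\xi_s\cap A'$. By \eqref{eq:peel}, the induction hypothesis for $(Z(\gamma_s),A')$, and \eqref{eq:step},
\begin{align*}
  \E z^{-|C^{(n+1)}(D,\xi_s\cap A)|}\leq\E\Big[\frac{z^{-|\gamma_s|}}{u(Z(\gamma_s),A')}\Big]=\E\Big[\frac1{f(\gamma_s)}\Big]\leq\frac1{u(D,A)}.
\end{align*}
For $(D,A)=(B_R,\X)$, monotone convergence as $n\to\infty$ gives \eqref{eq:duality}.

\medskip
\noindent\emph{Proof of \eqref{eq:criterion}.}
Here we take $z=1$, so $p=1-\theta(t)=u(B_R,\X)$. Let $N(D,\eta)$ be the number of grains $(x,K)\in\eta\setminus S^\circ$ with $D\leftrightarrow x+K$ in $\eta\cap S^\circ$. For $D=B_R$ all these grains meet $S$, so $\varphi_t(S)=\E N(B_R,\xi_t)$. Counting the grains of $\gamma=\eta\cap[D]$ separately and applying \eqref{eq:peel} to $\eta\cap S^\circ$, we find
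\begin{align}\label{eq:peelN}
  N(D,\eta)=|\gamma\setminus S^\circ|+N(Z(\gamma\cap S^\circ),\eta\setminus[D]).
\end{align}
We show by induction on $n$ that
\begin{align*}
  \E\big[p^{N(D,\xi_t\cap A)}\,\ind\{|\xi_t\cap A\cap S^\circ|<n\}\big]\leq u(D,A)\qquad\text{for all }(D,A).
\end{align*}
The case $n=0$ is trivial. For $n+1$, the conditional expectation of the integrand given $\gamma_t=\gamma$ is at most $p^{|\gamma\setminus S^\circ|}f(\gamma\cap S^\circ)$. If $\gamma\cap S^\circ=\emptyset$, this follows from \eqref{eq:peelN} and $f(\emptyset)=1$. Otherwise the indicator forces $|\xi_t\cap A'\cap S^\circ|<n$, and it follows from \eqref{eq:peelN} and the induction hypothesis for $(Z(\gamma\cap S^\circ),A')$. By \eqref{eq:onegrain} we have $p^{|\gamma\setminus S^\circ|}f(\gamma\cap S^\circ)\leq f(\gamma)$, so \eqref{eq:recursion} completes the step.

Take $(D,A)=(B_R,\X)$ and let $n\to\infty$. As $\xi_t\cap S^\circ$ is finite, we obtain, together with Bernoulli's inequality,
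\begin{align*}
  1-\theta(t)\varphi_t(S)\leq\E(1-\theta(t))^{N(B_R,\xi_t)}\leq1-\theta(t).
\end{align*}
This is \eqref{eq:criterion}.

\medskip
\noindent\emph{Item 1.}
The claim is trivial at intensity $0$, so let $0<s<t_c$. Choose $t>s$ with $\theta(t)=0$, and then $z<1$ with $p\geq s/t$. By \eqref{eq:duality} we have $\E z^{-|C_R(s)|}\leq z/p\leq t/s$. Since $C_0(s)\subset C_R(s)$, Markov's inequality gives, for all $r>0$ and $\varepsilon\in(0,1)$,
\begin{align*}
  \P[|C_0(s)|\geq r]\leq\min\{1-e^{-sb},\ (t/s)z^r\}\leq(1-e^{-sb})^{1-\varepsilon}(t/s)^\varepsilon\,z^{\varepsilon r}.
\end{align*}
For small $\varepsilon$ the factor in front of $z^{\varepsilon r}$ is at most one, and we take $c_2:=\varepsilon\log(1/z)$. A path of $k\geq1$ grains that starts at $Z_0$ stays in $B_{R+2Rk}\subset B_{3Rk}$. Hence $\rho(C_0)\leq3R|C_0|$, and we take $c_1:=c_2/(3R)$.

\medskip
\noindent\emph{Item 2 and $t_c=\tilde t_c$.}
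For $t>t_c$ we have $\theta(t)>0$, so \eqref{eq:criterion} gives $\varphi_t(S)\geq1$ for every $S$. Thus $\tilde t_c\leq t_c$. By \eqref{eq:series} with $F=[S]$ the map $t\mapsto\varphi_t(S)$ is continuous, so also $\varphi_{t_c}(S)\geq1$ if $t_c<\infty$. On the other hand, whenever $\E|C_0(t)|<\infty$, the bound \eqref{eq:palm2} and dominated convergence give
\begin{align*}
  \varphi_t(B_r)\leq\E|C_R(t)\setminus B_r^\circ|\to0\qquad\text{as }r\to\infty.
\end{align*}
By item 1 this applies to every $t<t_c$, so $\tilde t_c\geq t_c$. It cannot apply to $t=t_c$, which proves item 2.

\medskip
\noindent\emph{Item 3.}
For $z<1$, inequality \eqref{eq:duality} with $s=pt$ shows that $C_R(pt)$ is almost surely finite, so $pt\leq t_c$. Letting $z\uparrow1$ gives $(1-\theta(t))\,t\leq t_c$. This is the first bound, and the second follows from it by \eqref{eq:palm1}.
\qed

\end{document}
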